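\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\tK}{\widetilde K}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{Online Selection under Arbitrary Disruption Laws\\ and Sharp Multi-Unit Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker observes $n$ i.i.d.\ values and collects those she selects, but any selection may disrupt the process. Xu, Kerimov and Perez-Salazar showed that under memoryless disruption the optimal asymptotic competitive ratio is the Hill--Kertz constant $0.745$. They left open general disruption laws, which include the $k$-unit i.i.d.\ prophet inequality.

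We extend Kertz's integral equation to every disruption law. Its solution is the optimal competitive ratio up to a factor that never exceeds $e/(e-1)$ and tends to $1$ as the capacity grows. Applied to a Poissonized law, it gives the exact asymptotic ratio of time-dependent thresholds. We deduce an integral test for a constant ratio, and we show that the worst law has ratio $(1+o(1))\ln\ln n/\ln n$.

For a known capacity $k$, we prove that the optimal ratio is $1-(c^*+o(1))/\sqrt{k}$, where $c^*\in(0.152,0.19)$ is the value of an explicit Brownian control problem. The constant is the same for i.i.d.\ values, for non-identical values in random order, and for non-identical values with order selection. The best previously known constant in these three problems was $1/\sqrt{2\pi}\approx0.399$.
\end{abstract}

\section{Introduction}

A service provider often does not know how many requests she will be able to serve. A machine may fail during a job, a rented asset may be damaged, and a supplier may run out of stock. Each accepted request then puts the remaining ones at risk. \citet{XKP} formalized this as \emph{Online Selection with Uncertain Disruption} (OS-UD), in which every selection ends the process with the same probability $p$. They proved that the best asymptotic competitive ratio is $\theta^*\approx0.745$, the constant of the i.i.d.\ prophet inequality.

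A constant risk is a strong assumption. Equipment wears out, and a system of unknown quality looks safer the longer it survives. \citet{XKP} propose such disruption processes as an open direction and point out the obstacle: an optimal algorithm must now keep track of how many selections it has made. Even a disruption that comes after exactly $k$ selections gives the $k$-unit i.i.d.\ prophet inequality, whose optimal ratio is open \citep{BPV,CPV}.

We address two questions. (i) How does the optimal competitive ratio depend on the disruption law? (ii) When the capacity is known and large, how much must an online algorithm lose?

\subsection{Problem Formulation}

The decision-maker (DM) sequentially observes non-negative values $X_1,\dots,X_n$, drawn independently from a known distribution $F$ with finite positive mean. She selects or rejects each value irrevocably. She is paid for her first $K$ selections, where the \emph{capacity} $K\in\{1,2,\dots\}$ is independent of the values and has a known law. Until the process is disrupted, she learns only that it has not been. Her $j$th selection therefore carries weight $\Pr[K\ge j]$, and $v(\ALG)$ is the expected weighted sum of her selections. The \emph{clairvoyant} knows the values and may reorder them, but does not know $K$. Thus
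\[
v(\OPT)=\sum_{j=1}^n\Pr[K\ge j]\,\E[X_{(j)}],
\]
where $X_{(j)}$ is the $j$th largest value. For a given $n$, replacing $K$ by $\min\{K,n\}$ changes nothing.

This covers any process in which the $j$th selection causes a disruption with probability $p_j$ and a fraction $\zeta$ of the last value is recovered. If $D$ is the index of the disrupting selection, take $K=D-1+\mathrm{Bernoulli}(\zeta)$ conditioned on being positive. The conditioning scales $v(\ALG)$ and $v(\OPT)$ equally. OS-UD is the case of geometric $K$, and the $k$-unit problem is the case $K\equiv k$.

The optimal competitive ratio is
\[
\gamma_n(K):=\inf_F\ \sup_{\ALG}\ \frac{v(\ALG)}{v(\OPT)}.
\]
We write $\gamma_n^{\AD}(K)$ when the supremum is restricted to the class AD of \citet{XKP}. These algorithms fix thresholds $\tau_1\ge\dots\ge\tau_n$ in advance, possibly at random.

We also consider independent values with known, non-identical distributions, where the DM sees the identity of each item. We write $\gamma_n^{\RO}(K)$ for the optimal ratio under a uniformly random order (the prophet secretary problem), and $\gamma_n^{\FO}(K)$ when the DM is free to choose the order. She may choose a random order, and the order is irrelevant for i.i.d.\ values, so
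\begin{equation}\label{eq:order}
\gamma_n^{\RO}(K)\le\gamma_n^{\FO}(K)\le\gamma_n(K).
\end{equation}

\subsection{Our Technical Contributions}

For a random variable $C\in(0,\infty)$ with quantile function $Q_C$, define
\[
w_C(x):=\Pr[C>x],\quad W_C(x):=\E[\min\{C,x\}],\quad m_C(s):=\int_0^sQ_C(u)\dd u,\quad \varphi_C:=w_C\circ W_C^{-1}.
\]
The function $\varphi_C$ is defined on $[0,\E[C])$, where it is positive and non-increasing. Let
\begin{equation}\label{eq:kappa}
T_C(\gamma):=\int_0^1\frac{\gamma\dd s}{\varphi_C(\gamma\,m_C(s))},\qquad
\kappa(C):=\sup\{\gamma\in[0,1]:T_C(\gamma)\le1\}.
\end{equation}
For exponential $C$, the substitution $y=1-s$ turns $T_C(\gamma)=1$ into Kertz's equation
\[
\int_0^1\frac{\mathrm{d}y}{y-y\ln y+1/\gamma-1}=1,
\]
so $\kappa(C)=\theta^*$. For $C$ uniform on $(0,1)$ the equation reads $\sqrt\gamma\arcsin\sqrt\gamma=1$, so $\kappa(C)\approx0.806$. For constant $C$ we get $\kappa(C)=1$.

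Our first result shows that $\kappa$ governs every disruption law. Put $\delta_k:=k^ke^{-k}/k!$ and $\delta:=\E[\delta_K]$. Then $\delta\le\min\{1/e,\ \E[(2\pi K)^{-1/2}]\}$.

\begin{theorem}\label{thm:general}
For every capacity $K$, the following hold.
\begin{enumerate}
\item[(i)] $\gamma_n(K)\ge\gamma_n^{\AD}(K)\ge(1-\delta)\,\kappa(K)$ for all $n$.
\item[(ii)] $\gamma_n(K)\le\kappa(K)/(1-\delta)$ if $K\le n$ almost surely. For any $K$, the same bound holds for $\limsup_{n\to\infty}\gamma_n(K)$.
\item[(iii)] $\gamma_n^{\RO}(K)\ge(1-2\E[K^{-1/2}])\,\kappa(K)$ for all $n$.
\end{enumerate}
\end{theorem}

If $K\le n$ and $K\to\infty$ in probability, all three ratios in \eqref{eq:order} are therefore $(1+o(1))\kappa(K)$. No regularity of the hazard rate is needed. Since $T_K(\gamma)/\gamma$ is non-decreasing, the theorem also gives an integral test:
\begin{equation}\label{eq:test}
\inf_n\gamma_n(K)>0\quad\Longleftrightarrow\quad T_K(\gamma)<\infty\ \text{ for some }\gamma\in(0,1].
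\end{equation}

For the class AD, the error term can be removed. Let $\tK$ be the time of the $K$th point of an independent unit-rate Poisson process.

\begin{theorem}\label{thm:exact}
For every capacity $K$, we have $\lim_{n\to\infty}\gamma_n^{\AD}(K)=\kappa(\tK)$.
\end{theorem}

When $K$ is geometric, $\tK$ is exponential, and we recover the result of \citet{XKP}. We next optimize over the law.

\begin{theorem}\label{thm:worst}
As $n\to\infty$, both $\inf_K\gamma_n(K)$ and $\inf_K\gamma_n^{\AD}(K)$ equal $(1+o(1))\ln\ln n/\ln n$.
\end{theorem}

For $K\equiv k$ we have $\kappa=1$, and the whole loss comes from fluctuations of order $\sqrt k$. Let $B$ be a standard Brownian motion. A \emph{control} is a process $(z_t)_{t\in[0,1]}$, progressively measurable with respect to $B$, with $\E\int_0^1|z_t|\dd t<\infty$. Define
\begin{equation}\label{eq:J}
J(z,a):=\frac12\,\E\left[\int_0^1|z_t-a|\dd t+\Big|B_1-\int_0^1z_t\dd t\Big|-|B_1-a|\right],\qquad
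c^*:=\inf_z\ \sup_{a\in\mathbb R}J(z,a).
\end{equation}

\begin{theorem}\label{thm:kunit}
As $k\to\infty$, each of $\inf_n\gamma_n(k)$, $\inf_n\gamma_n^{\FO}(k)$ and $\inf_n\gamma_n^{\RO}(k)$ equals
\[
1-\frac{c^*+o(1)}{\sqrt k}.
\]
Moreover, $0.152<c^*<0.19$.
\end{theorem}

The control $z\equiv0$ corresponds to a single threshold and gives the familiar constant $1/\sqrt{2\pi}$. An optimal algorithm removes more than half of that loss.

We prove Theorems~\ref{thm:general} and~\ref{thm:exact} in \S\ref{sec:general}, Theorem~\ref{thm:worst} in \S\ref{sec:worst}, and Theorem~\ref{thm:kunit} in \S\ref{sec:kunit}.

\section{Related Work}

\noindent\textbf{Single selection.} The constant $\theta^*$ is due to \citet{HK} and \citet{Kertz}. \citet{Correa} attain it by randomizing quantile thresholds so that their weighted distribution is proportional to one determined by the prophet. \citet{XKP} adapt this idea to OS-UD, and Lemma~\ref{lem:primal} carries it over to arbitrary laws. For one selection, random order is strictly harder than the i.i.d.\ case \citep{GMS23}, whereas order selection attains at least $0.745$ \citep{PT}. Theorem~\ref{thm:kunit} shows that the three models have asymptotically equal losses for large $k$.

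\medskip\noindent\textbf{Multiple selections.} The guarantee $1-\delta_k$ follows from the correlation gap under order selection \citep{Yan}. It is optimal for single thresholds in random order \citep{AM}. \citet{Beyhaghi} improve on it for order selection. For i.i.d.\ values, \citet{JMZ} characterize $\gamma_n(k)$ by a linear program for each $(n,k)$, and \citet{BPV} derive lower bounds for large $n$ from a system of differential equations. \citet{KM} study the problem through extreme value asymptotics. The order $1/\sqrt k$ of the loss is familiar from multi-secretary problems \citep{Kleinberg,AG}. To our knowledge, no leading constant below $1/\sqrt{2\pi}$ had been proved in any of the three models.

\medskip\noindent\textbf{Uncertain horizon and supply.} In the models of \citet{Alijani} and \citet{GMS24}, the process ends at a random time that does not depend on the selections. \citet{BBR} study truthful auctions with unknown supply when all bids are available at the start. The hard law in \S\ref{sec:worst} uses widely separated scales, as does the lower bound of \citet{BDGIT} for the discounted secretary problem.

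\section{Preliminaries}\label{sec:prelim}

Proofs omitted from the main body appear in the appendix. The notation of this section allows non-identical distributions. We break ties between values with independent uniform labels. This does not change the ratios, since a small perturbation makes the distributions continuous.

The \emph{score} $U_i\in[0,n]$ of item $i$ is the function $x\mapsto\sum_j\Pr[X_j\ge x]$ evaluated at $X_i$. Smaller scores are better. The count $S_v:=|\{i:U_i\le v\}|$ has mean $v$ for $v\in[0,n]$, and in the i.i.d.\ case each $U_i$ is uniform on $[0,n]$. Values are a non-increasing function of scores, so there is a measure $\mu$ on $(0,n]$ with $X_i=\int\I\{U_i\le v\}\,\mu(\mathrm{d}v)$ almost surely. Conversely, every finite non-zero $\mu$ defines an i.i.d.\ instance. Let
\[
G(q):=\sum_i\E[X_i\,\I\{U_i\le q\}]=\int\min\{q,v\}\,\mu(\mathrm{d}v).
\]
Then $G(q)/q$ is non-increasing, and $G$ is constant on $[n,\infty)$.

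\begin{lemma}\label{lem:poisson}
If $N$ is a sum of independent Bernoulli variables with $\E[N]=x$, then
\[
(1-\delta)W_K(x)\le W_{\tK}(x)=\E[W_K(\Poi(x))]\le\E[W_K(N)]\le W_K(x).
\]
\end{lemma}

We have $v(\OPT)=\int\E[W_K(S_v)]\,\mu(\mathrm{d}v)$ and $\E[G(C)]=\int W_C\dd\mu$. The lemma therefore gives
\begin{equation}\label{eq:opt}
(1-\delta)\,\E[G(K)]\le\E[G(\tK)]\le v(\OPT)\le\E[G(K)].
\end{equation}
We also use the following comparison. If $\rho_1\ge\rho_2$ are continuous non-decreasing functions on $[0,1]$ that vanish at $0$, and $f\ge0$ is non-increasing, then
\begin{equation}\label{eq:compare}
\int_0^1f\dd\rho_1\ge\int_0^1f\dd\rho_2.
\end{equation}
This holds because every superlevel set of $f$ is an initial interval.

\section{General Disruption Laws}\label{sec:general}

\subsection{Quantile-Based Threshold Algorithm}

A \emph{schedule} is a non-decreasing function $q:(0,1)\to(0,n]$. The algorithm $\ALG^q$ draws independent times $t_i$, uniform on $((i-1)/n,i/n)$, and selects item $i$ if $U_i\le q(t_i)$. It belongs to the class AD. Write
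\[
L(t):=\int_0^tq(u)\dd u,\qquad \Phi_C(q):=\int_0^1w_C(L(t))\,G(q(t))\dd t .
\]
The first lemma compares $\ALG^q$ with this deterministic quantity. The second constructs the schedule.

\begin{lemma}\label{lem:transfer}
For every schedule, $v(\ALG^q)\ge\Phi_{\tK}(q)\ge(1-\delta)\Phi_K(q)$.
\end{lemma}

\begin{lemma}\label{lem:primal}
If $0<\gamma<\kappa(C)$, there is a schedule $q$, depending only on $\gamma$, $n$ and the law of $C$, such that $\Phi_C(q)\ge\gamma\,\E[G(C)]$.
\end{lemma}

Theorem~\ref{thm:general}(i) follows from these lemmas with $C=K$ and from \eqref{eq:opt}. Part (iii) uses the same schedule and is proved in Appendix~\ref{app:ro}.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $N_i$ count the first $i$ items that pass their thresholds, and let $r_i:=\E[w_K(N_{i-1})]$. Item $i$ contributes $r_i\int_{(i-1)/n}^{i/n}G(q(t))\dd t$ to $v(\ALG^q)$.

For $t\in[(i-1)/n,i/n]$, let $N(t)$ be $N_{i-1}$ plus an independent Bernoulli variable with mean $L(t)-L((i-1)/n)$. This is a sum of independent Bernoulli variables with mean $L(t)$. The function $\rho(t):=\E[W_K(N(t))]$ is continuous. Since $W_K(j+1)-W_K(j)=w_K(j)$, it has derivative $r_iq(t)$ almost everywhere on the $i$th interval. Hence
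\[
v(\ALG^q)=\int_0^1\frac{G(q(t))}{q(t)}\dd\rho(t),\qquad\text{while}\qquad
\Phi_C(q)=\int_0^1\frac{G(q(t))}{q(t)}\dd W_C(L(t)).
\]
Lemma~\ref{lem:poisson} gives $\rho\ge W_{\tK}\circ L\ge(1-\delta)W_K\circ L$. Now apply \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:primal}]
We drop the subscript $C$. Define a time change and a threshold path by
\[
t(s):=\int_0^s\frac{\gamma\dd u}{\varphi(\gamma m(u))},\qquad q_0(t(s)):=Q(s)\qquad(0<s<1).
\]
The path $q_0$ is non-decreasing on $(0,T(\gamma))$, and $T(\gamma)\le1$. Its integral $L_0$ satisfies
\[
L_0(t(s))=\int_0^s\frac{\gamma Q(u)\dd u}{\varphi(\gamma m(u))}=\int_0^{\gamma m(s)}\frac{\mathrm{d}\rho}{\varphi(\rho)}=W^{-1}(\gamma m(s)).
\]
Therefore $w(L_0(t(s)))\,t'(s)=\gamma$ almost everywhere, and
\[
\int_0^{T(\gamma)}w(L_0(t))\,G(q_0(t))\dd t=\gamma\int_0^1G(Q(s))\dd s=\gamma\,\E[G(C)].
\]
Set $q=\min\{q_0,n\}$ before time $T(\gamma)$, and $q=n$ afterwards. Before time $T(\gamma)$ we have $L\le L_0$ and $G(q)=G(q_0)$. Thus $\Phi_C(q)\ge\gamma\,\E[G(C)]$.
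\end{proof}

\subsection{Upper Bound}

When the path above needs more than one unit of time, a Riemann sum for $T_C$ produces a hard instance.

\begin{lemma}\label{lem:dual}
Let $\kappa(C)<\gamma\le1$. There are a measure $\mu$, supported on finitely many values of $Q_C$, and a function $\psi\ge0$ such that $G(q)=\int\min\{q,v\}\,\mu(\mathrm{d}v)$ satisfies
\begin{align}
w_C(x)\,G(q)&\le1+q\,\psi(x)\qquad\text{for all }x,q\ge0,\label{eq:dual1}\\
1+\int_0^\infty\psi(x)\dd x&<\gamma\,\E[G(C)].\label{eq:dual2}
\end{align}
\end{lemma}

\begin{proof}
We drop the subscript $C$. The function $1/\varphi(\gamma m(s))$ is non-decreasing in $s$, and $T(\gamma)>1$. A lower Riemann sum therefore gives $0<s_1<\dots<s_r<1$ and $\alpha_1,\dots,\alpha_r\ge0$ with
\[
\alpha_1+\dots+\alpha_i=\frac1{\varphi(\gamma m(s_i))}\quad(i\le r),\qquad \gamma\sum_i\alpha_i(1-s_i)>1 .
\]
Let $v_i:=Q(s_i)$, and let $\mu$ put mass $\alpha_i/v_i$ at $v_i$ for each $i$. Thus $G(q)=\sum_i\alpha_i\min\{q/v_i,1\}$. Define
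\[
\psi(x):=w(x)\sum_{i:\ \gamma m(s_i)>W(x)}\frac{\alpha_i}{v_i}.
\]
Fix $x$ with $w(x)>0$. The indices with $\gamma m(s_i)\le W(x)$ form an initial segment. They contribute at most $1/\varphi(W(x))=1/w(x)$ to $G(q)$. Every other index contributes at most $q\alpha_i/v_i$. This proves \eqref{eq:dual1}.

Next, $\int_0^\infty\psi=\gamma\sum_i\alpha_im(s_i)/v_i$ and $W(v_i)=m(s_i)+(1-s_i)v_i$. Consequently,
\[
\gamma\,\E[G(C)]=\gamma\sum_i\frac{\alpha_i}{v_i}W(v_i)=\int_0^\infty\psi+\gamma\sum_i\alpha_i(1-s_i)>\int_0^\infty\psi+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
We may assume $\kappa(K)<1$. Apply Lemma~\ref{lem:dual} with $C=K$ and $\gamma\in(\kappa(K),1]$. The measure $\mu$ is supported in $(0,n]$ if $K\le n$, and in any case for all large $n$. It then defines an instance.

Consider any algorithm at a history with $j$ selections, and let $q/n$ be its conditional probability of selecting the next item. No event of this probability carries more value than $\{U_i\le q\}$. The expected gain in this step is thus at most $w_K(j)G(q)/n$. The function $w_K$ is constant on $[j,j+1)$, so averaging \eqref{eq:dual1} over this interval bounds the gain by
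\[
\frac1n+\frac qn\int_j^{j+1}\psi(x)\dd x.
\]
The algorithm moves from $j$ to $j+1$ selections at most once. Summing over the steps and using \eqref{eq:dual2} and \eqref{eq:opt},
\[
v(\ALG)\le1+\int_0^\infty\psi<\gamma\,\E[G(K)]\le\frac{\gamma}{1-\delta}\,v(\OPT).
\]
Finally, let $\gamma\downarrow\kappa(K)$.
\end{proof}

\subsection{The Exact Ratio of the Class AD}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Lower bound.} By Lemmas~\ref{lem:transfer} and~\ref{lem:primal} with $C=\tK$, it suffices to show that $\E[W_K(S_v)]\le(1+o(1))W_{\tK}(v)$ uniformly in $v\in(0,n]$.

Suppose $v\le n^{1/3}$. Couple $S_v$ with $\Poi(v)$ so that their expected distance is at most $v^2/n$. The function $W_K$ is $1$-Lipschitz, and $W_{\tK}(v)\ge1-e^{-v}\ge v/(1+v)$. The relative error is therefore at most $v(1+v)/n=o(1)$.

Suppose $v>n^{1/3}$. Concavity gives $W_K(x)\ge W_K(v)\min\{x/v,1\}$. Taking $x=\Poi(v)$, we get
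\[
W_{\tK}(v)\ge(1-v^{-1/2})W_K(v)\ge(1-n^{-1/6})\,\E[W_K(S_v)].
\]

\emph{Upper bound.} We may assume $\kappa(\tK)<1$. Apply Lemma~\ref{lem:dual} with $C=\tK$ and $\gamma\in(\kappa(\tK),1]$. Let $\bar v$ be the largest point in the support of $\mu$, and let $n\ge\bar v$. By conditioning, it suffices to consider deterministic score thresholds $q_i$. We may assume $q_i\le\bar v$, because selecting an item of value zero only lowers later weights.

Put $q(t):=q_{\lceil nt\rceil}$. For $t$ in the $i$th interval, the count $N_{i-1}$ is within total variation distance $(\bar v^2+\bar v)/n$ of $\Poi(L(t))$. Also, $\E[w_K(\Poi(x))]=w_{\tK}(x)$. Uniformly over the thresholds, it follows that
\[
v(\ALG)\le\Phi_{\tK}(q)+o(1)\le1+\int_0^1q(t)\psi(L(t))\dd t+o(1)\le\gamma\,\E[G(\tK)]+o(1).
\]
By \eqref{eq:opt}, $v(\OPT)\ge\E[G(\tK)]>0$. Let $n\to\infty$ and then $\gamma\downarrow\kappa(\tK)$.
\end{proof}

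\begin{example}[An unknown disruption probability]
If the parameter $p$ of OS-UD has a $\mathrm{Beta}(a,b)$ prior, then $\Pr[K\ge j]\asymp j^{-a}$. Changing the weights by bounded factors changes $\gamma_n$ by a bounded factor, so take $\Pr[K\ge j]=j^{-a}$.

If $a>1$, then $K$ has finite mean, and every law with finite mean passes the test \eqref{eq:test}. If $a=1$, then $1/\varphi_K(\rho)\le e^\rho$ and $m_K(s)\le-\ln(1-s)$. This gives $T_K(\gamma)\le\gamma/(1-\gamma)$, so the ratio is again bounded below. If $a<1$, then for $C=\min\{K,n\}$ we have
\[
\varphi_C(\rho)\asymp(1+\rho)^{-a/(1-a)},\qquad 1+m_C(s)\asymp\max\{1-s,n^{-a}\}^{-(1-a)/a}.
\]
Hence $T_C(\gamma)\asymp\gamma+\gamma^{1/(1-a)}\ln n$, and $\gamma_n(K)\asymp(\ln n)^{-(1-a)}$. A constant ratio is possible exactly when $a\ge1$.
\end{example}

\section{The Worst Disruption Law}\label{sec:worst}

The guarantee in Theorem~\ref{thm:worst} comes from a bound in terms of the mean capacity.

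\begin{lemma}\label{lem:mean}
If $d$ is a positive integer and $\E[K]\le d^d$, then $\kappa(K)\ge1/d$.
\end{lemma}

\begin{proof}
We drop the subscript $K$. If $0<s<1$ and $\rho\le m(s)$, then $\rho<W(Q(s))$. Hence $W^{-1}(\rho)<Q(s)$, and so $\varphi(\rho)\ge1-s$. Also, $\varphi(\rho)=1$ for $\rho<1$, because $K\ge1$.

Let $s_0=0$, and define $s_j$ by $m(s_j)=\min\{d^j,\E[K]\}$ for $1\le j\le d$. Then $s_d=1$. For $s\in(s_j,s_{j+1})$ we have $m(s)/d<d^j$, and $d^j=m(s_j)$ if $j\ge1$. By the previous paragraph, $\varphi(m(s)/d)\ge1-s_j$. Each of the $d$ intervals therefore contributes at most $1/d$ to $T(1/d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
\emph{Lower bound.} Assume $K\le n$. Let $d(x)$ be the least positive integer $d$ with $d^d\ge x$, so that $d(n)\sim\ln n/\ln\ln n$. Split $v(\OPT)=v_1+v_2$ according to whether $K\le\ln n$ or $K>\ln n$. Let $V$ be the best value in the class AD. Apply Theorem~\ref{thm:general}(i) and Lemma~\ref{lem:mean} to each conditional law, ignoring the algorithm's gain on the other event. This gives
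\[
v_1\le\frac{d(\ln n)}{1-1/e}\,V,\qquad v_2\le\frac{d(n)}{1-(2\pi\ln n)^{-1/2}}\,V .
\]
Thus $v(\OPT)\le(1+o(1))\,d(n)\,V$, uniformly in $K$ and $F$.

\emph{Upper bound.} For an integer $d$, let $\varepsilon:=1/\ln d$ and $R:=\lceil2d/\varepsilon^2\rceil$. Choose the largest $d$ with $R^d\le n$. Then $d\sim\ln n/\ln\ln n$. Let $K$ take the values $R,R^2,\dots,R^d$, with $\Pr[K\ge R^j]=\varepsilon^{j-1}$.

Fix $\gamma\ge1/d$ and $j\le d$, and consider $s$ with $\varepsilon^j<1-s<(1-\varepsilon)\varepsilon^{j-1}$. Then $m_K(s)\ge\varepsilon^jR^j$. For $j\ge2$, we obtain
\[
W_K(R^{j-1})\le\sum_{i=1}^{j-1}R^i\varepsilon^{i-1}\le2R^{j-1}\varepsilon^{j-2}\le\gamma\,m_K(s).
\]
Hence $\varphi_K(\gamma m_K(s))\le\Pr[K>R^{j-1}]=\varepsilon^{j-1}$. This also holds for $j=1$. Summing over the $d$ disjoint ranges of $s$ gives $T_K(\gamma)\ge\gamma d(1-2\varepsilon)$. Therefore $\kappa(K)\le1/((1-2\varepsilon)d)$. Since $\delta\le R^{-1/2}=o(1)$, Theorem~\ref{thm:general}(ii) completes the proof.
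\end{proof}

\section{Known Capacity}\label{sec:kunit}

In this section $K\equiv k<n$, and algorithms select at most $k$ items. Let $A$ be the number of selected items, and let $A_v$ be the number of those with score at most $v$. Then
\[
v(\ALG)=\int\E[A_v]\,\mu(\mathrm{d}v),\qquad v(\OPT)=\int\E[\min\{S_v,k\}]\,\mu(\mathrm{d}v).
\]
Let $D_v:=(S_v-A_v)+(A-A_v)$. This is the number of items on which the algorithm disagrees with the rule ``select if $U_i\le v$.'' Since $2\min\{S_v,k\}=S_v+k-|S_v-k|$, we have
\begin{equation}\label{eq:loss}
\Loss(v):=\E[\min\{S_v,k\}-A_v]=\tfrac12\,\E\big[D_v+|A-k|-|S_v-k|\big].
\end{equation}
After rescaling, these three terms become the three terms of \eqref{eq:J}.

The next lemma supplies what we need about the control problem. Divide $[0,1]$ into $d$ equal \emph{blocks}. A control is \emph{simple} if, for some $d$, it equals $f_l(\Delta_1,\dots,\Delta_{l-1})$ throughout block $l$, where each $f_l$ is bounded and continuous and $\Delta_j$ is the increment of $B$ over block $j$.

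\begin{lemma}\label{lem:control}
We have $0.152<c^*<0.19$. Moreover, for every $\varepsilon>0$:
\begin{enumerate}
\item[(i)] some simple control $z$ satisfies $\sup_aJ(z,a)\le c^*+\varepsilon$;
\item[(ii)] some finitely supported probability measure $\nu$ satisfies $\int J(z,a)\,\nu(\mathrm{d}a)\ge c^*-\varepsilon$ for all controls $z$.
\end{enumerate}
\end{lemma}

We will also use clipping. Let $z^M$ be the projection of a path $z$ onto $[-M,M]$. For $|a|\le M$ we have $|z_t-a|=|z_t^M-a|+|z_t-z_t^M|$. Hence, for every real $y$,
\begin{equation}\label{eq:clip}
\int_0^1|z^M_t-a|\dd t+\Big|y-\int_0^1z_t^M\dd t\Big|\le\int_0^1|z_t-a|\dd t+\Big|y-\int_0^1z_t\dd t\Big|.
\end{equation}

Theorem~\ref{thm:kunit} follows from \eqref{eq:order}, Lemma~\ref{lem:control}, and Propositions~\ref{prop:alg} and~\ref{prop:hard} below.

\subsection{An Algorithm for Random Order}

\begin{proposition}\label{prop:alg}
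As $k\to\infty$, we have $\inf_n\gamma_n^{\RO}(k)\ge1-(c^*+o(1))/\sqrt k$.
\end{proposition}

\begin{proof}
Take any sequence of instances with $k\to\infty$, and fix $\varepsilon\in(0,1/2)$. It suffices to find algorithms that satisfy, for large $k$ and all $v\in(0,n]$,
\begin{equation}\label{eq:goal}
\E[A_v]\ge\Big(1-\frac{c^*+3\varepsilon}{\sqrt k}\Big)\,\E[\min\{S_v,k\}].
\end{equation}
Let $b_i:=\Pr[U_i\le k]$ and $\sigma^2:=\sum_ib_i(1-b_i)$. Since $\sum_ib_i=k$, we have $\sigma^2\le\min\{k,n-k\}$.

\emph{Small variance.} Suppose $\sigma\le\sqrt k/10$. Select the first $k$ items with score at most $k$. For $v\ge k$, we have $\E[A_v]=\E[\min\{S_k,k\}]\ge k-\sigma$. Because the order is random, an item with a given score $U_i\le k$ is rejected with probability
\[
\E\big[(S_k-k)^+/S_k\mid U_i\big]\le(\sigma+1)/k .
\]
So $\E[A_v]\ge(1-(\sigma+1)/k)\,v$ for $v\le k$. As $c^*>1/10$, this proves \eqref{eq:goal}. From now on $\sigma>\sqrt k/10$, so $\sigma\to\infty$.

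\emph{The algorithm.} Take $z$ from Lemma~\ref{lem:control}(i), with functions $f_1,\dots,f_d$. Choose $M\ge1/\varepsilon$ that bounds every $|f_l|$. Put $v_a:=k+\sigma a$. For $|a|\le M$, this lies in $[0,n]$ once $\sigma\ge M$.

The algorithm draws $n$ uniform times, sorts them, and assigns them to the arrivals in order. Each item then has an independent uniform arrival time. Let $I_l$ be the set of items in block $l$, and define
\[
\hat\Delta_l:=\frac1\sigma\sum_{i\in I_l}\big(b_i-\I\{U_i\le k\}\big),\qquad \hat z_l:=f_l(\hat\Delta_1,\dots,\hat\Delta_{l-1}).
\]
An item of $I_l$ is \emph{marked} if its score is at most $k+\sigma\hat z_l$. The algorithm selects the first $k$ marked items.

\emph{Two limits.} The vector $(\hat\Delta_l)_{l\le d}$ is a sum of independent centered vectors of norm at most $1/\sigma$. Its covariance matrix is $1/d$ times the identity. By Lindeberg's theorem it converges in distribution to $(\Delta_l)_{l\le d}$, and it is uniformly integrable. Next, let
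\[
H_l(a):=\frac1\sigma\sum_{i\in I_l}\big(\I\{U_i\le v_a\}-\I\{U_i\le k\}\big).
\]
This has mean $a/d$ and variance at most $|a|/\sigma$, and it is monotone in $a$. Approximating $[-M,M]$ by finite grids shows that
\[
\E\Big[\sup_{|a|\le M}|H_l(a)-a/d|\Big]\to0 .
\]
One item changes each of these sums by at most $2/\sigma$. Both limits therefore remain valid, uniformly, after conditioning on the score and block of any one item.

\emph{Scores $v\ge v_{-M}$.} Let $A^0$ be the number of marked items. Let $D^0_v$ count the disagreements between the marks and the rule $U_i\le v$. With $\hat B:=\sum_l\hat\Delta_l$, we have
\[
\frac{A^0-k}\sigma=\sum_lH_l(\hat z_l)-\hat B,\qquad
\frac{S_{v_a}-k}\sigma=\sum_lH_l(a)-\hat B,\qquad
\frac{D^0_{v_a}}\sigma=\sum_l|H_l(\hat z_l)-H_l(a)|.
\]
Exactly $(A^0-k)^+$ marked items are rejected, so $D_v+|A-k|\le D^0_v+|A^0-k|$. Identity \eqref{eq:loss} and the two limits give
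\[
\Loss(v_a)\le(J(z,a)+o(1))\,\sigma .
\]
This is uniform in $|a|\le M$, since the expressions are Lipschitz in $a$ once $H_l(a)$ is replaced by $a/d$. For $v>v_M$,
\[
\Loss(v)\le k-\E[A_{v_M}]=\Loss(v_M)+\E[(k-S_{v_M})^+].
\]
The last term, divided by $\sigma$, tends to $\E[(B_1-M)^+]\le1/(4M)$. For large $k$ we conclude that
\begin{equation}\label{eq:window}
\Loss(v)\le(c^*+2\varepsilon)\,\sigma\qquad\text{for all }v\ge v_{-M}.
\end{equation}
In this range $\E[\min\{S_v,k\}]\ge k-O(\sigma)$. Since $\sigma\le\sqrt k$, inequality \eqref{eq:goal} follows.

\emph{Scores $v<v_{-M}$.} Fix an item $i$, and condition on its block and on a score $U_i\le v_{-M}$. The item is marked. Let $\mathcal E$ be the event that $I_d$ contains at least $(1-\varepsilon)k/d$ items with score at most $v_{-M}$, and that $S_{v_M}\le k+(1-\varepsilon)k/d$. These two counts are sums of independent indicators, with means $k/d+O(\sqrt k)$ and $k+O(\sqrt k)$. By Chebyshev's inequality, $\mathcal E$ fails with probability $O(1/k)$.

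Since $A^0\le S_{v_M}$, on $\mathcal E$ every rejected marked item lies in $I_d$. The scores and blocks determine the marks, and given them the order inside $I_d$ is uniform. So on $\mathcal E$, item $i$ is rejected with conditional probability at most
\[
\I\{i\in I_d\}\,\frac{d\,(A^0-k)^+}{(1-\varepsilon)k}.
\]
Under our conditioning on item $i$,
\[
\frac{\E[(A^0-k)^+]}{\sigma}\to\E\Big[\Big(\int_0^1z_t\dd t-B_1\Big)^+\Big]=\lim_{a\to-\infty}J(z,a)\le c^*+\varepsilon .
\]
Item $i$ lies in $I_d$ with probability $1/d$. Given only its score, it is therefore rejected with probability at most
\[
\frac{c^*+\varepsilon+o(1)}{(1-\varepsilon)\sqrt k}\le\frac{c^*+3\varepsilon}{\sqrt k}.
\]
Summing over the items gives $\E[A_v]\ge(1-(c^*+3\varepsilon)/\sqrt k)\,v$, which implies \eqref{eq:goal}.
\end{proof}

\subsection{Upper Bound}

\begin{proposition}\label{prop:hard}
Suppose $\sigma^2:=k(1-k/n)\to\infty$. There are i.i.d.\ instances with values in $[0,1]$ on which every algorithm satisfies $v(\OPT)-v(\ALG)\ge(c^*-o(1))\,\sigma$.
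\end{proposition}

On these instances $v(\OPT)\le k$. Taking $n=k^2$ gives $\inf_n\gamma_n(k)\le1-(c^*-o(1))/\sqrt k$.

\begin{proof}
Fix $\varepsilon>0$. Take $\nu$ from Lemma~\ref{lem:control}(ii), with support in $[-M,M]$. Put $v_a:=k+\sigma a$ and
\[
X_i:=\int\I\{U_i\le v_a\}\,\nu(\mathrm{d}a),\qquad \chi(x):=\int|x-a|\,\nu(\mathrm{d}a),
\]
where the $U_i$ are independent and uniform on $[0,n]$. By backward induction, some optimal algorithm selects item $i$ if and only if $U_i\le q_i$, where $q_i\in[0,n]$ is determined by $U_1,\dots,U_{i-1}$. Its regret is $\mathcal R:=\int\Loss(v_a)\,\nu(\mathrm{d}a)$. We may assume $\mathcal R\le c^*\sigma$. We will turn this algorithm into a control.

Define
\[
y_t:=\frac{q_{\lceil nt\rceil}-k}\sigma,\qquad \hat B_t:=\frac1\sigma\sum_{i\le nt}\Big(\frac kn-\I\{U_i\le k\}\Big).
\]
Then $\E[D_{v_a}]=\sigma\,\E\int_0^1|y_t-a|\dd t$, and
\[
\frac{A-k}\sigma=\int_0^1y_t\dd t-\hat B_1+\eta,\qquad
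\eta:=\frac1\sigma\sum_i\Big(\I\{U_i\le q_i\}-\I\{U_i\le k\}-\frac{q_i-k}n\Big).
\]
The terms of $\eta$ are martingale differences, so $\E[\eta^2]\le\sigma^{-1}\E\int_0^1|y_t|\dd t$. The same decomposition for the constant threshold $v_a$, together with the central limit theorem, gives $\E|S_{v_a}-k|/\sigma\to\E|B_1-a|$. By \eqref{eq:loss} and $\mathcal R\le c^*\sigma$, the quantity $\E\int_0^1|y_t|\dd t$ is bounded. Hence $\E|\eta|\to0$, and
\begin{equation}\label{eq:cost}
\frac{2\mathcal R}\sigma\ge\E\Big[\int_0^1\chi(y_t)\dd t+\Big|\hat B_1-\int_0^1y_t\dd t\Big|\Big]-\E[\chi(B_1)]-o(1).
\end{equation}

Call the first expectation in \eqref{eq:cost} the \emph{cost} of $y$. Fix $d$, and let $\hat\Delta_1,\dots,\hat\Delta_d$ be the block increments of $\hat B$. We modify $y$ in four steps.
\begin{enumerate}
\item Clip $y$ to $[-M,M]$. By \eqref{eq:clip}, the cost does not increase.
\item Replace $y$ by its average on each block. By convexity of $\chi$, the cost does not increase.
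\item Replace each average by its conditional expectation given $\hat\Delta_1,\dots,\hat\Delta_d$. By Jensen's inequality, the cost does not increase. The average on block $l$ depends only on the $U_i$ with $i\le nl/d$, which are independent of the later increments. So the new value is a function of $\hat\Delta_1,\dots,\hat\Delta_l$.
\item Delay the path by one block, using $0$ on the first block. Since $\chi\ge0$ and $\chi(0)\le M$, the cost increases by at most $2M/d$.
\end{enumerate}
The value on block $l$ is now a bounded function of $\hat\Delta_1,\dots,\hat\Delta_{l-1}$.

These increments are independent, have bounded variance, and converge in distribution to $N(0,1/d)$. By the quantile coupling, we can realize each $\hat\Delta_l$ as a function of the Brownian increment $\Delta_l$, with $\E|\hat\Delta_l-\Delta_l|\to0$. The modified path is then a control $z$, and $\E|\hat B_1-B_1|\to0$. Thus \eqref{eq:cost} gives
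\[
\frac{\mathcal R}\sigma\ge\int J(z,a)\,\nu(\mathrm{d}a)-\frac Md-o(1)\ge c^*-\varepsilon-\frac Md-o(1).
\]
Let $d\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:window} uses only that $\sigma\to\infty$. For $v<v_{-M}$, we have
\[
\Loss(v)\le\E[S_v-A_v]\le\Loss(v_{-M})+\E[(S_{v_{-M}}-k)^+],
\]
and the last term is at most $(1/(4M)+o(1))\sigma$. For values in $[0,1]$, the measure $\mu$ has mass at most $1$. With Proposition~\ref{prop:hard}, this shows that the worst-case regret of the multi-secretary problem, over known distributions on $[0,1]$, is $(c^*+o(1))\sqrt{k(1-k/n)}$ whenever $k(1-k/n)\to\infty$.
\end{remark}

\section{Final Remarks}

The Hill--Kertz constant in OS-UD is the exponential case of equation \eqref{eq:kappa}. That equation gives the exact asymptotic ratio of the class AD for every law, and the optimal ratio among all algorithms as the capacity grows. For a known capacity, \eqref{eq:J} gives the leading term of the loss.

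Some questions remain. For a fixed small capacity such as $k=2$, we do not determine the exact ratio of unrestricted algorithms. We have no closed form for $c^*$. We also do not treat non-identical values in adversarial order, where \citet{XKP} obtain the ratio $1/2$ under memoryless disruption.

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
The function $W_K$ is concave, so the last inequality is Jensen's. A Bernoulli variable is smaller in the convex order than a Poisson variable with the same mean, and this order is preserved by independent sums. This gives the middle inequality. The two sides of the equality vanish at $0$, and both have derivative $\Pr[\Poi(x)<K]=\Pr[\tK>x]$.

The first inequality is the correlation gap bound \citep{Yan}, averaged over $K$. The function $x\mapsto\E[\min\{\Poi(x),k\}]$ is concave and increasing. It vanishes at $0$ and equals $(1-\delta_k)k$ at $x=k$. It is therefore at least $(1-\delta_k)\min\{x,k\}$. Both factors are non-decreasing in $k$, because $\delta_{k+1}/\delta_k=(1+1/k)^k/e<1$. Chebyshev's association inequality gives
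\[
\E[(1-\delta_K)\min\{x,K\}]\ge(1-\delta)W_K(x).\qedhere
\]
\end{proof}

\section{Missing Proofs from Section~\ref{sec:general}}\label{app:ro}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
Let $0<\gamma<\kappa(K)$, and take the schedule $q$ of Lemma~\ref{lem:primal} with $C=K$. Assign $n$ sorted uniform times to the arrivals, so that the items have independent uniform times $t_i$. Select item $i$ if $U_i\le q(t_i)$.

Let $N(t)$ count the items that pass their thresholds by time $t$, and let $N_{-i}(t)$ omit item $i$. Then $N(t)$ is a sum of independent Bernoulli variables with mean $L(t)$. The function $r(t):=\E[w_K(N(t))]$ satisfies
\[
\E[w_K(N_{-i}(t)+1)]\le r(t)\le\E[w_K(N_{-i}(t))].
\]
The right inequality gives $v(\ALG)\ge\int_0^1r(t)G(q(t))\dd t$. The left inequality gives, almost everywhere,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\E[\min\{N(t),K-1\}]=\sum_i\Pr[U_i\le q(t)]\,\E[w_K(N_{-i}(t)+1)]\le q(t)r(t).
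\]
Let $\beta_1:=0$ and $\beta_k:=(1-1/k)(1-\delta_{k-1})$ for $k\ge2$. This sequence is non-decreasing, and $\beta_k\ge1-2/\sqrt k$. As in the proof of Lemma~\ref{lem:poisson},
\[
\int_0^tq(u)r(u)\dd u\ge\E[\min\{N(t),K-1\}]\ge\E[\beta_K\min\{L(t),K\}]\ge\E[\beta_K]\,W_K(L(t)).
\]
By \eqref{eq:compare}, Lemma~\ref{lem:primal} and \eqref{eq:opt}, we get $v(\ALG)\ge\E[\beta_K]\,\Phi_K(q)\ge\E[\beta_K]\,\gamma\,v(\OPT)$. Let $\gamma\uparrow\kappa(K)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:kunit}}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
\emph{Part (i).} Bounded adapted step processes on dyadic grids are dense among controls in the norm $\E\int_0^1|z_t|\dd t$. By martingale convergence, each of their values can be approximated by a bounded function of finitely many earlier dyadic increments, and then by a continuous one. So simple controls are dense. Finally, $|J(z,a)-J(z',a)|\le\E\int_0^1|z_t-z'_t|\dd t$ for all $a$.

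\emph{Part (ii).} Let $M:=1/\varepsilon$. By \eqref{eq:clip}, $J(z^M,a)\le J(z,a)$ for $|a|\le M$. For $a>M$, the bound $\E|B_1-a|\ge a$ gives
\[
J(z^M,a)-J(z^M,M)\le\tfrac12\big(\E|B_1-M|-M\big)\le\tfrac12\big(\sqrt{M^2+1}-M\big)\le\frac1{4M}.
\]
The case $a<-M$ is symmetric. Let $\mathcal G$ be a finite $(\varepsilon/2)$-net of $[-M,M]$. Since $J$ is $1$-Lipschitz in $a$, every control satisfies
\[
\max_{a\in\mathcal G}J(z,a)\ge\sup_{a\in\mathbb R}J(z^M,a)-\varepsilon\ge c^*-\varepsilon.
\]
Consider the set of vectors in $\mathbb R^{\mathcal G}$ that dominate $J(z,\cdot)$ for some $z$. It is convex, because $J$ is convex in $z$. It is disjoint from the open set $(-\infty,c^*-\varepsilon)^{\mathcal G}$. A separating hyperplane has a non-negative normal vector, and normalizing this vector gives $\nu$.

\emph{The bound $c^*<0.19$.} Define $g(t)\in[0,1/2)$ by $t=-g-\frac12\ln(1-2g)$, so that $\mathrm{d}t=2g\dd g/(1-2g)$. Let
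\[
Y_t:=(1-2g(t))\int_0^t\frac{\mathrm{d}B_u}{1-2g(u)},\qquad z_t:=\frac{Y_t}{g(t)}\quad(t>0).
\]
Then $\mathrm{d}Y_t=\mathrm{d}B_t-z_t\dd t$. The variable $Y_t$ is centered Gaussian with variance
\[
(1-2g(t))^2\int_0^{g(t)}\frac{2x\dd x}{(1-2x)^3}=g(t)^2.
\]
So every $z_t$ is standard normal, and the first and third terms of $J(z,a)$ cancel. For every $a$, we get $J(z,a)=\frac12\E|Y_1|=g(1)/\sqrt{2\pi}$. Since $-0.475+\frac12\ln20>1$, we have $g(1)<0.475$. Hence $c^*<0.19$.

\emph{The bound $c^*>0.152$.} We bound $\sup_aJ(z,a)$ from below by the average of $J(z,a)$ over $a\in[-3,3]$. By \eqref{eq:clip}, we may assume $|z_t|\le3$. The average of $|x-a|$ is at most $3/2+x^2/6$, with equality for $|x|\le3$. Thus the average of $J(z,a)$ is at least
\[
\frac16\,\E\Big[\frac12\int_0^1z_t^2\dd t+3|Y_1|\Big]-\frac1{12},\qquad Y_1:=B_1-\int_0^1z_t\dd t.
\]
We now use the elementary half of the variational formula of \citet{BD}. By Girsanov's theorem and Jensen's inequality,
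\[
\E\big[e^{-3|B_1|}\big]=\E\Big[e^{-3|Y_1|+\int_0^1z_t\dd B_t-\frac12\int_0^1z_t^2\dd t}\Big]\ge\exp\Big(-\E\Big[3|Y_1|+\frac12\int_0^1z_t^2\dd t\Big]\Big).
\]
The left-hand side equals $2e^{9/2}\Pr[B_1>3]<0.0027\,e^{9/2}<e^{-1.414}$. Therefore $c^*\ge1.414/6-1/12>0.152$.
\end{proof}

\end{document}
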